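\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{Ass}[thm]{Assumption}
\newtheorem{Nott}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\DIV}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Td}{\mathbb{T}^{d}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ueps}{u_{\varepsilon}}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}

\begin{document}

\title[A short proof of the nonlocal-to-local limit]{Degenerate Cahn-Hilliard equation: A short proof of the nonlocal-to-local limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

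\begin{abstract}
Elbar and Skrzeczkowski proved that solutions of the nonlocal Cahn-Hilliard equation with degenerate mobility on the torus converge to a weak solution of the local equation. We give a short, elementary proof of their theorem. It rests on the observation that the dissipation of entropy bounds the nonlocal Laplacian of the solution in $L^2$. The nonlocal term is then the product of a weakly and a strongly convergent sequence. No nonlocal product rule or nonlocal compactness theorem is needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Td=\R^d/\Z^d$, $d\ge1$, and $T>0$. The nonlocal Cahn-Hilliard equation with degenerate mobility reads
\begin{equation}\label{eq:NL}
\p_t \ueps=\DIV(\ueps\nabla\mu_\eps),\qquad \mu_\eps=B_\eps[\ueps]+F'(\ueps)\qquad\text{in }(0,T)\times\Td,
\end{equation}
with an initial datum $u^0\ge0$ and with
$$
B_\eps[f](x)=\frac1{\eps^2}\int_{\R^d}\omega_\eps(y)\,(f(x)-f(x-y))\diff y,\qquad \omega_\eps(y)=\frac1{\eps^d}\,\omega\Big(\frac y\eps\Big).
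$$
The kernel $\omega\in L^1(\R^d)$ is nonnegative, radial and supported in the unit ball. Its moments are
\begin{equation}\label{eq:omega}
\int_{\R^d}\omega(y)\diff y=1,\qquad \int_{\R^d}y_iy_j\,\omega(y)\diff y=2D\,\delta_{i,j},
\end{equation}
where the second identity defines $D>0$. For smooth $f$ we have $B_\eps[f]\to-D\Delta f$, so the expected limit of \eqref{eq:NL} is
\begin{equation}\label{eq:L}
\p_t u=\DIV(u\nabla\mu),\qquad \mu=-D\Delta u+F'(u)\qquad\text{in }(0,T)\times\Td.
\end{equation}

This limit was justified by Elbar and Skrzeczkowski \cite{ES23}. The obstacle is that the energy gives no control of $\nabla\mu_\eps$ where $\ueps$ vanishes. They get around it with a calculus of nonlocal gradients. We show that this calculus can be dispensed with, because the known estimates already imply that $B_\eps[\ueps]$ is bounded in $L^2((0,T)\times\Td)$.

\subsection{Main result}

The following class of potentials contains the one considered in \cite{ES23}.

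\begin{Ass}[potential $F$]\label{ass:F}
We have $F=F_1+F_2$, where $F_1,F_2\in C^2(\R)$ and $F_2''$ is bounded. Either $F_1=0$, and then we put $k=2$, or there are $k\ge2$ and $c,C>0$ such that
$$
F_1(r)\ge c\,|r|^k-C,\qquad 0\le F_1''(r)\le C\,(1+|r|^{k-2})\qquad\text{for all } r\in\R.
$$
\end{Ass}

\begin{Nott}
We put $s=\frac{2k}{k-1}$ and $s'=\frac{2k}{k+1}$. The space $W^{-1,s'}(\Td)$ is the dual of $W^{1,s}(\Td)$, with pairing $\langle\cdot,\cdot\rangle$, and $\|\cdot\|_p$ is the norm of $L^p(\Td)$. For scalar or vector valued $f$ we write
$$
Q_\eps[f]=\frac1{2\eps^2}\int_{\Td}\int_{\R^d}\omega_\eps(y)\,|f(x)-f(x-y)|^2\diff y\diff x.
$$
The energy and the entropy are
$$
E_\eps[f]=\int_{\Td}F(f)\diff x+\frac12\,Q_\eps[f],\qquad \Phi[f]=\int_{\Td}(f\log f-f+1)\diff x\ge0.
$$
\end{Nott}

We keep the notions of solution of \cite{ES23}. In both of them the regularity in time makes the solution continuous with values in $W^{-1,s'}(\Td)$, which gives a meaning to the initial condition.

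\begin{Def}\label{def:NL}
A weak solution of \eqref{eq:NL} is a function $\ueps$ with
\begin{gather*}
\ueps\in L^\infty(0,T;L^k(\Td)),\qquad \p_t\ueps\in L^2(0,T;W^{-1,s'}(\Td)),\\
\nabla\ueps,\ \sqrt{F_1''(\ueps)}\,\nabla\ueps\in L^2((0,T)\times\Td),\qquad \ueps(0)=u^0,
\end{gather*}
such that, for every $\varphi\in L^2(0,T;W^{1,\infty}(\Td))$,
\begin{equation}\label{eq:weakNL}
\int_0^T\langle\p_t\ueps,\varphi\rangle=-\int_0^T\!\!\int_{\Td}\ueps\nabla B_\eps[\ueps]\cdot\nabla\varphi-\int_0^T\!\!\int_{\Td}\ueps F''(\ueps)\nabla\ueps\cdot\nabla\varphi.
\end{equation}
We call it dissipative if $\ueps\ge0$ and if, for a.e. $t\in(0,T)$,
\begin{align}
E_\eps[\ueps(t)]+\int_0^t\!\!\int_{\Td}\ueps|\nabla\mu_\eps|^2&\le E_\eps[u^0],\label{eq:energy}\\
\Phi[\ueps(t)]+\int_0^tQ_\eps[\nabla\ueps]+\int_0^t\!\!\int_{\Td}F''(\ueps)|\nabla\ueps|^2&\le\Phi[u^0],\label{eq:entropy}
\end{align}
where $\nabla\mu_\eps=\nabla B_\eps[\ueps]+F''(\ueps)\nabla\ueps$.
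\end{Def}

\begin{Def}\label{def:L}
A weak solution of \eqref{eq:L} is a function $u$ with
\begin{gather*}
u\in L^\infty(0,T;L^k(\Td))\cap L^2(0,T;H^2(\Td)),\qquad \p_tu\in L^2(0,T;W^{-1,s'}(\Td)),\\
\sqrt{F_1''(u)}\,\nabla u\in L^2((0,T)\times\Td),\qquad u(0)=u^0,
\end{gather*}
such that, for every $\varphi\in L^2(0,T;W^{2,\infty}(\Td))$,
\begin{equation}\label{eq:weakL}
\int_0^T\langle\p_tu,\varphi\rangle=-D\int_0^T\!\!\int_{\Td}\Delta u\,(\nabla u\cdot\nabla\varphi+u\,\Delta\varphi)-\int_0^T\!\!\int_{\Td}uF''(u)\nabla u\cdot\nabla\varphi.
\end{equation}
\end{Def}

\begin{thm}[Nonlocal-to-local limit on the torus]\label{thm:main}
Let $F$ satisfy Assumption~\ref{ass:F}. Let $u^0\ge0$ have finite energy and entropy, that is, $u^0\in H^1(\Td)$, $F(u^0)\in L^1(\Td)$ and $\Phi[u^0]<\infty$. Let $\{\ueps\}$ be dissipative weak solutions of \eqref{eq:NL} for a sequence $\eps\to0$. Then, along a subsequence,
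$$
\ueps\to u\quad\text{in } L^2(0,T;H^1(\Td)),
$$
and $u\ge0$ is a weak solution of \eqref{eq:L}. In addition, $u\in L^\infty(0,T;H^1(\Td))$, $\ueps\to u$ in $L^\infty(0,T;L^2(\Td))$, and $B_\eps[\ueps]\weak-D\Delta u$ weakly in $L^2((0,T)\times\Td)$.
\end{thm}

\begin{rem}[comparison with \cite{ES23}]
The convergence theorem \cite[Theorem 1.8]{ES23} concerns the solutions supplied by the existence theorem \cite[Theorem 1.7]{ES23}. By the statement of the latter, these are dissipative weak solutions. Hence Theorem~\ref{thm:main} contains the convergence theorem. Our proof starts from Definition~\ref{def:NL} and uses no result of \cite{ES23}. It also does without two hypotheses made there: the smallness of the constant in the quadratic lower bound for $F_2$, and the lower growth bound for $F_1''$.
\end{rem}

\begin{rem}[the constant $D$]
In \cite[(1.2)]{ES23} the second moments of $\omega$ are written as $2D\delta_{i,j}/d$. With that convention Taylor's formula gives $B_\eps[f]\to-(D/d)\Delta f$, so the coefficient in the limit equation has to be read as $D/d$. The normalization \eqref{eq:omega} only renames this coefficient.
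\end{rem}

\subsection{Important components of the proof}

The operator $B_\eps$ is a Fourier multiplier, and its symbol satisfies
$$
c_0\min(|\xi|^2,\eps^{-2})\le b_\eps(\xi)\le D|\xi|^2.
$$
Each of the two bounds does one job.
\begin{itemize}
\item The upper bound gives $b_\eps^2\le D|\xi|^2b_\eps$, that is,
\begin{equation}\label{eq:key_intro}
\|B_\eps[f]\|_2^2\le D\,Q_\eps[\nabla f].
\end{equation}
The right-hand side is the term dissipated in \eqref{eq:entropy}. Thus $B_\eps[\ueps]$ converges weakly in $L^2$, and after one ordinary integration by parts \eqref{eq:weakNL} converges directly to \eqref{eq:weakL}.
\item The lower bound shows that the high frequencies of $\ueps$ and $\nabla\ueps$ are uniformly small. The low frequencies form a finite family of equicontinuous functions of time. This gives the strong convergence. The same splitting absorbs the nonconvex part of $F$ in the a priori estimates.
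\end{itemize}

\subsection{Literature review}

\paragraph{\underline{From nonlocal to local Cahn-Hilliard}}
The nonlocal equation goes back to Giacomin and Lebowitz \cite{GL}. For constant mobility its local limit is treated in \cite{MRST,DRST,DST1,DST2}, and with a rate in \cite{AH}. In that case the chemical potential is controlled, and an $L^2$ bound on $B_\eps[\ueps]$ is available and is exploited, for instance, in \cite{DST2}.

For degenerate mobility, the works closest to ours are \cite{ES23} and its extensions to systems \cite{CES} and to the mobility $u(1-u)$ \cite{ES24}. All three obtain compactness from the theorems of Bourgain, Brezis and Mironescu \cite{BBM} and Ponce \cite{Ponce}. In \cite{ES23,ES24} the operator $B_\eps$ is factored through a nonlocal gradient, and the products are expanded by a Leibniz rule with remainder. The resulting terms are passed to the limit one at a time and then recombined by integrations by parts. In \cite{ES24} one of these terms is already handled by weak convergence of the difference quotients of $\nabla\ueps$. The energy and entropy framework that we use is the one of \cite{ES23}. Our contribution is to replace the factorization, and everything that follows it, by \eqref{eq:key_intro}. We are not aware of an earlier use of this inequality for the degenerate problem.

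\smallskip
\paragraph{\underline{Origin of the other ingredients}}
Pairing a weakly convergent Laplacian, bounded through the entropy, with a strongly convergent gradient is the classical method for the local equation \cite{BF,EG}. It is combined with commutator estimates in \cite{EPS}, for a different nonlocal model. The frequency splitting is Nash's \cite{Nash}. For convolution operators it appears, together with the lower bound on the symbol, in \cite[Section 2]{CM}. For compactness through Fourier tails see \cite{Pego}, and for a related tool for nonlocal evolution equations see \cite{IIS}. Inequalities of the type \eqref{eq:absorb} below were proved by contradiction in \cite[Lemma 2.2]{CES}, where they also serve to absorb concave terms of any size. Writing $uF''(u)\nabla u$ as the gradient of a pressure is a standard device.

\subsection{Open problem concerning bounded domains}
Our argument relies on translation invariance. It does not settle the corresponding question for bounded domains, raised in \cite[Section 1.4]{ES23}.

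\section{The nonlocal operator in Fourier variables}

For $\xi\in2\pi\Z^d$ let $\widehat f(\xi)=\int_{\Td}f(x)\,e^{-i\xi\cdot x}\diff x$. Define
$$
b_\eps(\xi)=\frac{\beta(\eps\xi)}{\eps^2},\qquad \beta(z)=\int_{\R^d}\omega(y)\,(1-\cos(z\cdot y))\diff y.
$$
Since $\omega$ is even and $|1-e^{-i\theta}|^2=2(1-\cos\theta)$, Parseval's identity gives, for $f\in L^2(\Td)$,
\begin{equation}\label{eq:parseval}
\widehat{B_\eps[f]}(\xi)=b_\eps(\xi)\,\widehat f(\xi),\qquad Q_\eps[f]=\sum_\xi b_\eps(\xi)\,|\widehat f(\xi)|^2.
\end{equation}

\begin{lem}[The symbol]\label{lem:symbol}
There is $c_0>0$, depending only on $\omega$, such that for all $\xi$ and all $\eps>0$
$$
c_0\min(|\xi|^2,\eps^{-2})\le b_\eps(\xi)\le D|\xi|^2.
$$
For fixed $\xi$ we have $b_\eps(\xi)\to D|\xi|^2$ as $\eps\to0$.
\end{lem}

\begin{proof}
From $0\le\frac{\theta^2}2-(1-\cos\theta)\le\frac{\theta^4}{24}$ and \eqref{eq:omega} we get $0\le D|z|^2-\beta(z)\le\frac{|z|^4}{24}$. This proves the upper bound and the limit. The function $\beta(z)/\min(|z|^2,1)$ is continuous and positive on $\R^d\setminus\{0\}$. It tends to $D$ at the origin and, by the Riemann-Lebesgue lemma, to $1$ at infinity. Its infimum $c_0$ is therefore positive.
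\end{proof}

Let $\Pi_R$ be the orthogonal projection onto the finitely many frequencies $|\xi|\le R$. It commutes with derivatives.

\begin{lem}\label{lem:two}
For $f\in H^1(\Td)$ and $\eps>0$,
\begin{equation}\label{eq:key}
\|B_\eps[f]\|_2^2\le D\,Q_\eps[\nabla f].
\end{equation}
For scalar or vector valued $f\in L^2(\Td)$, $R>0$ and $0<\eps\le1/R$,
\begin{equation}\label{eq:tail}
\|f-\Pi_Rf\|_2^2\le\frac{Q_\eps[f]}{c_0R^2}.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:parseval} and the upper bound in Lemma~\ref{lem:symbol},
$$
\|B_\eps[f]\|_2^2=\sum_\xi b_\eps(\xi)^2\,|\widehat f(\xi)|^2\le D\sum_\xi b_\eps(\xi)\,|\xi|^2\,|\widehat f(\xi)|^2=D\,Q_\eps[\nabla f].
$$
If $|\xi|>R$ and $\eps\le1/R$, the lower bound gives $b_\eps(\xi)\ge c_0R^2$. With \eqref{eq:parseval} this yields \eqref{eq:tail}.
\end{proof}

\section{Limit $\eps\to0$}

We work under the hypotheses of Theorem~\ref{thm:main}, and $C$ denotes constants independent of $\eps$. By Assumption~\ref{ass:F}, in both of its cases, there are $c,\lambda>0$ such that for all $r\ge0$
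\begin{equation}\label{eq:F}
\begin{gathered}
F(r)\ge c\,r^k-\lambda(1+r^2),\qquad |F''(r)-F_1''(r)|\le\lambda,\\
|F''(r)|\le\lambda(1+r^{k-2}).
\end{gathered}
\end{equation}
Let $J_\eps=\ueps\nabla\mu_\eps$. Testing \eqref{eq:weakNL} with functions $\psi(t)\,e^{-i\xi\cdot x}$ gives
\begin{equation}\label{eq:ode}
\frac{\diff}{\diff t}\widehat{\ueps}(t,\xi)=i\xi\cdot\widehat{J_\eps}(t,\xi),\qquad \widehat{\ueps}(0,\xi)=\widehat{u^0}(\xi).
\end{equation}
The case $\xi=0$ is the conservation of mass. As $\ueps\ge0$, it follows that
\begin{equation}\label{eq:mass}
|\widehat{\ueps}(t,\xi)|\le\|u^0\|_1\qquad\text{for all } t \text{ and }\xi.
\end{equation}

\subsection{Uniform estimates in $\eps$}

\begin{lem}[Uniform estimates]\label{lem:est}
There is $\eps_1>0$ such that the following families are bounded for $\eps\le\eps_1$:
\begin{enumerate}[label=(\Alph*)]
\item\label{A} $\|\ueps\|_k$ and $Q_\eps[\ueps]$ in $L^\infty(0,T)$,
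\item\label{B} $J_\eps$ in $L^2(0,T;L^{s'}(\Td))$ and $\p_t\ueps$ in $L^2(0,T;W^{-1,s'}(\Td))$,
\item\label{C} $Q_\eps[\nabla\ueps]$ in $L^1(0,T)$, and $\nabla\ueps$, $\sqrt{F_1''(\ueps)}\,\nabla\ueps$ in $L^2((0,T)\times\Td)$,
\item\label{D} $B_\eps[\ueps]$ in $L^2((0,T)\times\Td)$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $R$ with $c_0R^2=4\lambda$ and put $\eps_1=1/R$. By \eqref{eq:mass}, $\Pi_R\ueps(t)$ is bounded in $H^1(\Td)$ uniformly in $t$ and $\eps$. Applying \eqref{eq:tail} to $\ueps$ and to $\nabla\ueps$, we obtain for a.e. $t$
\begin{equation}\label{eq:absorb}
\lambda\|\ueps\|_2^2\le C+\tfrac14\,Q_\eps[\ueps],\qquad \lambda\|\nabla\ueps\|_2^2\le C+\tfrac14\,Q_\eps[\nabla\ueps].
\end{equation}

The initial energies are bounded, because $Q_\eps[u^0]\le D\|\nabla u^0\|_2^2$ by \eqref{eq:parseval} and Lemma~\ref{lem:symbol}. So \eqref{eq:energy}, \eqref{eq:F} and \eqref{eq:absorb} give, for a.e. $t$,
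$$
c\,\|\ueps(t)\|_k^k+\tfrac14\,Q_\eps[\ueps(t)]+\int_0^t\!\!\int_{\Td}\ueps|\nabla\mu_\eps|^2\le C.
$$
This proves \ref{A}. It also proves \ref{B}, since $\p_t\ueps=\DIV J_\eps$ and, by H\"older's inequality, $\|J_\eps\|_{s'}\le\|\ueps\|_k^{1/2}\,\|\sqrt{\ueps}\,\nabla\mu_\eps\|_2$.

Likewise, \eqref{eq:entropy}, the bounds $\Phi\ge0$ and $F''\ge F_1''-\lambda$, and \eqref{eq:absorb} give
$$
\frac34\int_0^TQ_\eps[\nabla\ueps]+\int_0^T\!\!\int_{\Td}F_1''(\ueps)|\nabla\ueps|^2\le\Phi[u^0]+CT.
$$
Together with \eqref{eq:absorb} this proves \ref{C}. Finally, \ref{D} follows from \ref{C} and \eqref{eq:key}.
\end{proof}

\begin{lem}[Compactness]\label{lem:comp}
Along a subsequence, $\widehat{\ueps}(\cdot,\xi)$ converges uniformly on $[0,T]$ for every $\xi$, and $\ueps$ converges strongly in
$$
X=L^\infty(0,T;L^2(\Td))\cap L^2(0,T;H^1(\Td)).
$$
\end{lem}

\begin{proof}
By \eqref{eq:ode} and \ref{B} we have $|\widehat{\ueps}(t,\xi)-\widehat{\ueps}(t',\xi)|\le C|\xi|\,|t-t'|^{1/2}$. In view of \eqref{eq:mass}, the Arzel\`a-Ascoli theorem and a diagonal extraction give the first claim. Hence $\{\Pi_R\ueps\}$ is a Cauchy sequence in $X$ for every $R$. By \eqref{eq:tail}, \ref{A} and \ref{C},
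$$
\|\ueps-\Pi_R\ueps\|_X\le C/R\qquad\text{for }\eps\le\min(\eps_1,1/R),
$$
with $C$ independent of $R$. Therefore $\limsup_{\eps,\eps'\to0}\|\ueps-u_{\eps'}\|_X\le2C/R$ for every $R$, and $\{\ueps\}$ is a Cauchy sequence in $X$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}: convergence $\eps\to0$}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $u\ge0$ be the limit from Lemma~\ref{lem:comp}. By \ref{B}, \ref{D} and a further extraction, we may assume that $\ueps\to u$ and $\nabla\ueps\to\nabla u$ a.e., that $\p_t\ueps\weak\p_tu$ in $L^2(0,T;W^{-1,s'}(\Td))$, and that $B_\eps[\ueps]\weak g$ in $L^2((0,T)\times\Td)$ for some $g$.

\smallskip
\noindent\underline{\textit{Step 1: Regularity of $u$ and the initial datum.}}
The uniform convergence of the Fourier coefficients and \eqref{eq:ode} give $u(0)=u^0$. Fatou's lemma, \ref{A} and \ref{C} give $u\in L^\infty(0,T;L^k(\Td))$ and $\sqrt{F_1''(u)}\,\nabla u\in L^2((0,T)\times\Td)$. Fatou's lemma for the series \eqref{eq:parseval} gives, for a.e. $t$,
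$$
D\|\nabla u(t)\|_2^2\le\liminf_{\eps\to0}Q_\eps[\ueps(t)]\le C,
$$
so $u\in L^\infty(0,T;H^1(\Td))$. Finally, $b_\eps(\xi)\,\widehat{\ueps}(\cdot,\xi)\to D|\xi|^2\,\widehat u(\cdot,\xi)$ uniformly on $[0,T]$, so $\widehat g=D|\xi|^2\,\widehat u$. Since $g\in L^2((0,T)\times\Td)$, this means that
$$
u\in L^2(0,T;H^2(\Td)),\qquad g=-D\Delta u.
$$

It remains to prove \eqref{eq:weakL}. We first take $\varphi\in L^\infty(0,T;W^{2,\infty}(\Td))$. The left-hand side of \eqref{eq:weakNL} converges to that of \eqref{eq:weakL}.

\smallskip
\noindent\underline{\textit{Step 2: The nonlocal term.}}
For a.e. $t$, both $B_\eps[\ueps]$ and $\ueps\nabla\varphi$ belong to $H^1(\Td)$. Integrating by parts,
\begin{align*}
-\int_0^T\!\!\int_{\Td}\ueps\nabla B_\eps[\ueps]\cdot\nabla\varphi
&=\int_0^T\!\!\int_{\Td}B_\eps[\ueps]\,(\nabla\ueps\cdot\nabla\varphi+\ueps\Delta\varphi)\\
&\to-D\int_0^T\!\!\int_{\Td}\Delta u\,(\nabla u\cdot\nabla\varphi+u\,\Delta\varphi),
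\end{align*}
because the first factor converges weakly and the second strongly in $L^2((0,T)\times\Td)$.

\smallskip
\noindent\underline{\textit{Step 3: The potential term.}}
Let $P(r)=\int_0^r\sigma F''(\sigma)\diff\sigma$. By \eqref{eq:F}, $|P(r)|+r^2|F''(r)|\le C(1+r^k)$ for $r\ge0$. For $v=\ueps$ or $v=u$, the Cauchy-Schwarz inequality gives
$$
\|vF''(v)\nabla v\|_1^2\le C\,(1+\|v\|_k^k)\int_{\Td}(F_1''(v)+\lambda)\,|\nabla v|^2.
$$
The right-hand side is bounded in $L^1(0,T)$ by \ref{A}, \ref{C} and Step 1. By the chain rule (Lemma~\ref{lem:chain}), $\nabla P(v)=vF''(v)\nabla v$, and $P(v)$ is bounded in $L^2(0,T;W^{1,1}(\Td))$. By the Sobolev embedding, $P(\ueps)$ is then bounded in $L^{1+1/d}((0,T)\times\Td)$. It converges a.e. to $P(u)$, hence in $L^1((0,T)\times\Td)$ by Vitali's theorem. Consequently,
\begin{align*}
-\int_0^T\!\!\int_{\Td}\ueps F''(\ueps)\nabla\ueps\cdot\nabla\varphi&=\int_0^T\!\!\int_{\Td}P(\ueps)\,\Delta\varphi\\
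&\to\int_0^T\!\!\int_{\Td}P(u)\,\Delta\varphi=-\int_0^T\!\!\int_{\Td}uF''(u)\nabla u\cdot\nabla\varphi.
\end{align*}
Thus \eqref{eq:weakL} holds for $\varphi\in L^\infty(0,T;W^{2,\infty}(\Td))$.

\smallskip
\noindent\underline{\textit{Step 4: General test functions.}}
Let $\varphi\in L^2(0,T;W^{2,\infty}(\Td))$. Each integrand of the time integrals in \eqref{eq:weakL} is bounded by $C\,h(t)\,\|\varphi(t)\|_{W^{2,\infty}}$, where
$$
h=\|\p_tu\|_{W^{-1,s'}}+\|\Delta u\|_2\,\|u\|_{H^1}+\|uF''(u)\nabla u\|_1.
$$
By Steps 1 and 3, $h\in L^2(0,T)$. We apply \eqref{eq:weakL} to $\varphi\,\mathbf 1_{\{t\,:\,\|\varphi(t)\|_{W^{2,\infty}}\le n\}}$ and let $n\to\infty$. Dominated convergence gives \eqref{eq:weakL} for $\varphi$.
\end{proof}

\appendix

\section{A result from classical analysis}

\begin{lem}[Chain rule]\label{lem:chain}
Let $P\in C^1([0,\infty))$ satisfy $|P(r)|\le C(1+r^k)$. Let $v\in H^1(\Td)\cap L^k(\Td)$ be nonnegative, with $P'(v)\nabla v\in L^1(\Td)$. Then $P(v)\in W^{1,1}(\Td)$ and $\nabla P(v)=P'(v)\nabla v$.
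\end{lem}

\begin{proof}
Let $v_n=\min(v,n)$. Since $P'$ is bounded on $[0,n]$, the usual chain rule in $H^1(\Td)$ gives $\nabla P(v_n)=\mathbf 1_{\{v<n\}}P'(v)\nabla v$. By dominated convergence, $P(v_n)\to P(v)$ and $\nabla P(v_n)\to P'(v)\nabla v$ in $L^1(\Td)$.
\end{proof}

\end{document}
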